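\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsfonts,bm,enumitem}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{rmk}{Remark}
\newdefinition{ass}{Assumption}
\newproof{pf}{Proof}

\DeclareMathOperator{\diver}{div}
\def\R{\mathbb{R}}
\def\MM{\mathbb{M}}
\def\cA{\mathcal{A}}
\def\cS{\mathcal{S}}
\def\cE{\mathcal{E}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\df{\mathfrak{d}}
\def\bu{\bm{u}}
\def\bv{\bm{v}}
\def\bw{\bm{w}}
\def\be{\bm{e}}
\def\bphi{\bm{\varphi}}
\def\BD{\mathsf{D}}
\def\BS{\mathsf{S}}
\def\BF{\mathsf{F}}
\def\BM{\mathsf{M}}
\def\BN{\mathsf{N}}
\def\BE{\mathsf{E}}
\def\tu{\tilde{\bm{u}}}
\def\tht{\tilde{\theta}}
\def\tS{\tilde{\mathsf{S}}}
\def\tD{\tilde{\mathsf{D}}}
\def\hS{\hat{\mathsf{S}}}
\def\hD{\hat{\mathsf{D}}}

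\begin{document}

\begin{frontmatter}

\title{Weak-strong Uniqueness for Heat Conducting Incompressible Fluids with Monotone Rheology and Arbitrary Power-law Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove existence and weak-strong uniqueness of dissipative solutions for a heat-conducting incompressible fluid whose stress is given by a temperature-dependent maximal monotone graph with growth exponent $r$, for every $r>1$. The previous uniqueness theorem, due to Gazca-Orozco and Patel, needs a bi-Lipschitz stress and hence $r=2$. Ours covers power-law, Carreau and Herschel--Bulkley fluids and, for classical solutions, every $C^{1,1}$ monotone relation, with no strict monotonicity. The heat conductivity may grow arbitrarily fast, and the temperature may be prescribed on part of the boundary. The proof uses a truncated relative energy and one quadratic bound on the Fitzpatrick function of the graph. We then show by examples that monotonicity alone does not give uniqueness, and that the exponent $2$ in this bound cannot be lowered.
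\end{abstract}

\end{frontmatter}

\section{Introduction and problem formulation}\label{sec:intro}

Let $\Omega\subset\R^d$, $d\geq2$, be a bounded Lipschitz domain and let $\Gamma$ be a relatively open, possibly empty, subset of $\partial\Omega$. Fix $T\in(0,\infty)$ and put $Q_\tau=(0,\tau)\times\Omega$ and $Q=Q_T$. We write $\MM$ for the space of symmetric traceless $d\times d$ matrices and $\BD\bu$ for the symmetric gradient of $\bu$. In dimensionless variables, the velocity $\bu$, pressure $p$, temperature $\theta>0$ and stress $\BS\colon Q\to\MM$ of a heat-conducting incompressible fluid satisfy
\begin{subequations}\label{eq:PDE}
\begin{alignat}{2}
\partial_t\bu+\diver(\bu\otimes\bu-\BS)+\nabla p&=-\diver\BF,\qquad \diver\bu=0 &\quad&\text{in }Q,\\
\partial_t\theta+\bu\cdot\nabla\theta-\diver(\kappa(\theta)\nabla\theta)&=\BS:\BD\bu &&\text{in }Q,\\
(\BD\bu,\BS)&\in\cA(\theta) &&\text{in }Q,
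\end{alignat}
together with
\begin{equation}
\begin{gathered}
\bu(0)=\bu_0,\qquad \theta(0)=\theta_0,\qquad \bu=\bm 0\ \text{ on }\partial\Omega,\\
\theta=\theta_b\ \text{ on }\Gamma,\qquad \kappa(\theta)\nabla\theta\cdot\bm n=0\ \text{ on }\partial\Omega\setminus\Gamma .
\end{gathered}
\end{equation}
\end{subequations}
For each $s>0$, the set $\cA(s)\subset\MM\times\MM$ is a maximal monotone graph with growth exponent $r\in(1,\infty)$; see Assumption~\ref{as:graph}. An explicit relation $\BS=\cS(\BD\bu,\theta)$ is a special case. We take $\BF\in L^{r'}(Q;\MM)$. By Korn's inequality, every body force in $L^{r'}(0,T;W^{-1,r'}(\Omega)^d)$ acts on solenoidal fields as $-\diver\BF$ for such an $\BF$.

The heat source $\BS:\BD\bu$ is in general no better than integrable. Bul\'i\v{c}ek, Feireisl and M\'alek \cite{BFM} obtained large-data solutions for slip boundary conditions by working with the balance of total energy; see \cite{BMR,MZ} for non-Newtonian fluids. For no-slip conditions and $\Gamma=\emptyset$, Gazca-Orozco and Patel \cite{GP} followed the compressible theory \cite{FN} and used an entropy inequality and an integrated energy inequality. They proved existence for explicit monotone relations with $r>\frac{2d}{d+2}$ and bounded $\kappa$. They also proved weak-strong uniqueness, under local Lipschitz dependence on $\theta$, the bound $\kappa(s)\le C(1+s^{1/2})$, and the condition
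\begin{equation}\label{eq:GP}
(\BS_1-\BS_2):(\BD_1-\BD_2)\geq c\big(|\BS_1-\BS_2|^2+|\BD_1-\BD_2|^2\big),\qquad \BS_i=\cS(\BD_i,s).
\end{equation}
This condition makes $\cS(\cdot,s)$ bi-Lipschitz. It therefore forces $r=2$, and it excludes every non-Newtonian power law and every yield stress. The range $r>1$ and Dirichlet data for $\theta$ are both left open in \cite{GP}.

For isothermal fluids there is no such restriction: Abbatiello and Feireisl \cite{AF} proved existence and weak-strong uniqueness for general convex potentials. With a temperature equation, Abbatiello, Bul\'i\v{c}ek and Kaplick\'y \cite{ABK} recently treated Dirichlet data for $d=3$ and $r>6/5$, proving existence and, in part of that range, exponential stability of the rest state. We know of no weak-strong uniqueness theorem for \eqref{eq:PDE} with $r\neq2$.

The restriction to $r=2$ comes from the logarithmic relative energy. When a solution is compared with a smooth solution of temperature $\tht$, this functional gives the dissipation the weight $\tht/\theta$. For a power law one then has to bound $(\tht/\theta)|\BD|^r-C|\BD|^{r-1}-C|\BD|$ from below. The infimum over $\BD$ is of order $-\theta^{\max\{r-1,1/(r-1)\}}$ for large $\theta$, whereas the relative energy grows linearly. We shall use a weight that stays between $\frac12$ and $\frac32$. For $k>0$, let
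\[
h_k(y)=\max\{-k,\min\{y,k\}\},\qquad H_k(y)=\int_0^y h_k .
\]
We also associate two functions on $\MM\times\MM$ with the graph:
\begin{align}
G_s(\hD,\hS)&=\sup_{(\BD,\BS)\in\cA(s)}(\BS-\hS):(\hD-\BD),\label{eq:G}\\
\Pi_s(\BD,\BS)&=\sup_{\hD,\hS\in\MM}\big\{\BS:\hD+\hS:\BD-\hS:\hD-G_s(\hD,\hS)\big\}.\label{eq:Pi}
\end{align}
Here $G_s+\hS:\hD$ is the Fitzpatrick function of $\cA(s)$ \cite{Fitz}, and $\Pi_s$ is its conjugate \cite{Penot}. One has $\Pi_s(\BD,\BS)\geq\BS:\BD$, with equality exactly on $\cA(s)$.

Throughout, $\theta_b\in W^{1,\infty}(Q)$ has a positive infimum; if $\Gamma=\emptyset$ we take $\theta_b=1$. Let $\cV$ be the space of solenoidal fields in $W^{1,\infty}(Q)^d$ that vanish on $\partial\Omega$. Let $\cW$ be the set of functions in $W^{1,\infty}(Q)$ that equal $\theta_b$ on $\Gamma$. The remaining notation is fixed in Section~\ref{sec:exist}.

\begin{definition}\label{def:diss}
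A \emph{dissipative solution} of \eqref{eq:PDE} is a quadruple $(\bu,\theta,\BS,\df)$ with
\begin{gather*}
\bu\in L^\infty(0,T;L^2_{\diver})\cap L^r(0,T;W^{1,r}_{0,\diver}),\qquad \BS\in L^{r'}(Q;\MM),\\
0<\theta\in L^\infty(0,T;L^1(\Omega)),\qquad h_k(\theta)-h_k(\theta_b)\in L^2(0,T;W^{1,2}_\Gamma)\ \text{ for all }k>0,\\
\Pi_\theta(\BD\bu,\BS)\in L^1(Q),\qquad 0\le\df\in L^\infty(0,T),
\end{gather*}
that has the following two properties.
\begin{itemize}[leftmargin=2.5ex]
\item For every $\bphi\in\cV$, the residual of the momentum equation,
\[
\mathcal M_\tau(\bu,\BS;\bphi):=\Big[\int_\Omega\bu\cdot\bphi\Big]_0^\tau-\int_{Q_\tau}\big[\bu\cdot\partial_t\bphi+(\bu\otimes\bu-\BS+\BF):\BD\bphi\big],
\]
satisfies
\begin{equation}\label{eq:mom}
|\mathcal M_\tau(\bu,\BS;\bphi)|\le 2\|\nabla\bphi\|_{L^\infty(Q)}\int_0^\tau\df\qquad\text{for a.e. }\tau\in(0,T).
\end{equation}
\item For every $\Theta\in\cW$ and $\delta\in(0,\frac12]$, with $z=h_\delta(\theta-\Theta)$, and for a.e.\ $\tau\in(0,T)$,
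\begin{multline}\label{eq:en}
\Big[\int_\Omega\tfrac12|\bu|^2+H_\delta(\theta-\Theta)\Big]_0^\tau+\df(\tau)+\int_{Q_\tau}(1-z)\,\Pi_\theta(\BD\bu,\BS)\\
+\int_{Q_\tau}\big[\kappa(\theta)\nabla\theta\cdot\nabla z+z(\partial_t\Theta+\bu\cdot\nabla\Theta)\big]\le\int_{Q_\tau}\BF:\BD\bu .
\end{multline}
\end{itemize}
In the brackets, the values of $\bu$ and $\theta$ at $t=0$ are $\bu_0$ and $\theta_0$.
\end{definition}

Note that $z\in L^2(0,T;W^{1,2}_\Gamma)$ and that $\theta$ is bounded where $\nabla z\neq0$. Hence \eqref{eq:en} makes sense whatever the growth of $\kappa$. The defect $\df$ accounts for concentrations in $\bu\otimes\bu$.

\begin{definition}\label{def:strong}
A \emph{strong solution} is a triple $(\tu,\tht,\tS)\in\cV\times\cW\times L^\infty(Q;\MM)$ with $\inf\tht>0$ and $(\BD\tu,\tS)\in\cA(\tht)$ a.e., such that for a.e.\ $t$
\begin{alignat}{2}
\int_\Omega\big[(\partial_t\tu+\tu\cdot\nabla\tu)\cdot\bw+(\tS-\BF):\BD\bw\big]&=0&\quad&\forall\,\bw\in W^{1,r}_{0,\diver},\label{eq:smom}\\
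\int_\Omega\big[(\partial_t\tht+\tu\cdot\nabla\tht-\tS:\BD\tu)\psi+\kappa(\tht)\nabla\tht\cdot\nabla\psi\big]&=0&&\forall\,\psi\in W^{1,2}_\Gamma.\label{eq:sheat}
\end{alignat}
\end{definition}

Taking $\bw=\bphi$, $\bw=\tu$ and $\psi=z$ shows that a strong solution is dissipative, with $\df=0$.

In Section~\ref{sec:exist} we prove that dissipative solutions exist for every $r>1$ (Theorem~\ref{thm:exist}). We also show that, under the hypotheses of the existence theorem of \cite{GP}, every solution in the sense of that paper is dissipative in our sense (Proposition~\ref{prop:entropy}). The uniqueness results below therefore apply to those solutions too.

Section~\ref{sec:WSU} contains the main result, Theorem~\ref{thm:wsu}: weak-strong uniqueness holds for every $r>1$ provided that $G$ vanishes to second order along a certain curve through the strong solution. In Corollary~\ref{cor:models} we verify this for power-law, Carreau and Herschel--Bulkley fluids, for the relations satisfying the uniqueness hypotheses of \cite{GP}, and for all monotone relations of class $C^{1,1}$, the last when $\nabla^2\tu$ is bounded.

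One would like to have uniqueness under the hypotheses that give existence, as in the isothermal case. Section~\ref{sec:counter} shows that this is false, even for a strongly monotone graph that does not depend on the temperature. It also shows that second-order vanishing cannot be replaced by vanishing of any lower order.

Several of our tools come from earlier work. The test function $h_\delta(\theta-\Theta)$ is that of entropy solutions of parabolic equations with $L^1$ data \cite{Prignet}. Truncated relative entropies were used for reaction-diffusion systems by Fischer \cite{Fischer} and Hopf \cite{Hopf}. Energy inequalities corrected by a comparison temperature appear in \cite{CF,ABK}. The function $\Pi$ plays the part of the sum of a potential and its conjugate in \cite{AF}, and a scalar defect is used for energy-variational solutions, as in \cite{EHL}. What we add is the pointwise inequality \eqref{eq:key}. It reduces the viscous terms to one term that is linear in the velocity error, and this term is absorbed by heat conduction instead of viscosity.

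\section{Galerkin approximations generate dissipative solutions}\label{sec:exist}

We denote by $C^\infty_{0,\diver}$ the smooth solenoidal fields with compact support in $\Omega$, and by $L^2_{\diver}$ their closure in $L^2(\Omega)^d$. The space $W^{1,q}_{0,\diver}$ consists of the solenoidal fields in $W^{1,q}_0(\Omega)^d$. Since $\Omega$ is Lipschitz, $C^\infty_{0,\diver}$ is dense in it for $1<q<\infty$ \cite[Sec.~III.4]{Galdi}. The space $W^{1,2}_\Gamma$ consists of the functions in $W^{1,2}(\Omega)$ whose trace vanishes on $\Gamma$. The following assumption is in force for the rest of the paper.

\begin{ass}\label{as:graph}
There are constants $r\in(1,\infty)$ and $c_0,c_1,\kappa_0>0$ such that the following hold.
\begin{itemize}[leftmargin=0.8cm]
\item \emph{(Monotonicity)} Each $\cA(s)$, $s>0$, is maximal monotone and contains $(0,0)$.
\item \emph{(Continuity)} The set $\{(\BD,\BS,s):(\BD,\BS)\in\cA(s)\}$ is closed in $\MM\times\MM\times(0,\infty)$.
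\item \emph{(Coercivity)} $\BS:\BD\geq c_0(|\BD|^r+|\BS|^{r'})-c_1$ on every $\cA(s)$.
\item \emph{(Conductivity)} The function $\kappa\colon[0,\infty)\to[\kappa_0,\infty)$ is continuous.
\end{itemize}
\end{ass}

This includes the relations of \cite[Assumption~1]{GP}, normalised by $\cS(0,s)=0$.

\begin{lem}\label{lem:G}
\begin{enumerate}[label=(\roman*),leftmargin=0.9cm]
\item $G_s\geq0$, with equality exactly on $\cA(s)$.
\item For every $R>0$ there are $R'\geq R$ and $C_R$, independent of $s$, with the following property. If $|\hD|+|\hS|\le R$, then $G_s(\hD,\hS)\le C_R$, and the supremum in \eqref{eq:G} is attained at a point with $|\BD|+|\BS|\le R'$.
\item $\Pi$ is non-negative, convex in $(\BD,\BS)$ and lower semicontinuous in $(s,\BD,\BS)$. Moreover $\Pi_s(\BD,\BS)\geq\BS:\BD$, with equality exactly on $\cA(s)$.
\end{enumerate}
\end{lem}

\begin{pf}
On $\cA(s)$ we have $G_s=0$ by monotonicity. If $G_s(\hD,\hS)\le0$, then $(\hD,\hS)\in\cA(s)$ by maximality. This gives (i). For $|\hD|+|\hS|\le R$, the quantity maximised in \eqref{eq:G} is at most
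\[
R(|\BD|+|\BS|)+R^2+c_1-c_0(|\BD|^r+|\BS|^{r'}).
\]
This is bounded above, and is less than $-1$ outside a ball. Hence (ii) follows from (i) and the closedness of the graph.

By (ii) and the continuity assumption, $s\mapsto G_s(\hD,\hS)$ is upper semicontinuous. So $\Pi$ is a supremum of lower semicontinuous functions that are affine in $(\BD,\BS)$. The choice $\hD=\hS=0$ gives $\Pi\geq0$. Restricting the supremum in \eqref{eq:Pi} to $\cA(s)$ gives $\Pi_s(\BD,\BS)\geq\BS:\BD+G_s(\BD,\BS)$. Finally, \eqref{eq:G} gives $\Pi_s(\BD,\BS)\le\BS:\BD$ on $\cA(s)$.\qed
\end{pf}

Let $\bu_0\in L^2_{\diver}$ and $\theta_0\in L^1(\Omega)$, and suppose that $\theta_0,\theta_b\geq c_*$ for a constant $c_*>0$. We approximate with a single index $n\geq\max\{c_*,\kappa_0\}$.

Let $X$ be the space of solenoidal fields in $W^{1,\infty}(\Omega)^d$ that vanish on $\partial\Omega$. Choose a sequence $(\bw_i)$ in $\{\bw\in X:\|\nabla\bw\|_{L^\infty}\le1\}$ that is dense in this set for the uniform norm. Put $V_n=\operatorname{span}\{\bw_1,\dots,\bw_n\}$ and let $P_n$ be the $L^2$-projection onto $V_n$. Then $P_n\bu_0\to\bu_0$ in $L^2$.

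By Minty's theorem \cite[Ch.~II]{Brezis}, each $\BE\in\MM$ has a unique representation $\BE=\BD+\BS/n$ with $(\BD,\BS)\in\cA(s)$. The Yosida approximation $\cS_n(\BE,s):=\BS$ is monotone and $n$-Lipschitz in $\BE$, and vanishes at $\BE=0$. It is continuous in $s$, because the representation is unique and bounded and the graph is closed. Finally, set
\[
\kappa_n=\min\{\kappa,n\},\qquad\theta_0^n=\min\{\theta_0,n\},\qquad\BF_n=\BF\,\bm 1_{\{|\BF|\le n^{1/4}\}}.
\]

\begin{prop}\label{prop:approx}
There exist $\bu_n\in W^{1,\infty}(0,T;V_n)$ and $\theta_n\geq c_*$, with
\[
\theta_n-\theta_b\in L^2(0,T;W^{1,2}_\Gamma)\cap W^{1,2}(0,T;(W^{1,2}_\Gamma)^*),
\]
such that $\bu_n(0)=P_n\bu_0$, $\theta_n(0)=\theta^n_0$ and, for a.e.\ $t$,
\begin{align}
\int_\Omega\big[(\partial_t\bu_n+\bu_n\cdot\nabla\bu_n)\cdot\bw+(\BS_n-\BF_n):\BD\bw\big]&=0,\label{eq:amom}\\
\langle\partial_t\theta_n,\psi\rangle+\int_\Omega\big[(\bu_n\cdot\nabla\theta_n-m_n)\psi+\kappa_n(\theta_n)\nabla\theta_n\cdot\nabla\psi\big]&=0\label{eq:aheat}
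\end{align}
for all $\bw\in V_n$ and $\psi\in W^{1,2}_\Gamma$. Here $\BS_n=\cS_n(\BD\bu_n,\theta_n)$ and $m_n=\BS_n:\BD\bu_n\geq0$.
\end{prop}

\begin{pf}
Given $\bar\theta$ in the closed convex set $\mathcal K=\{\bar\theta\in L^2(Q):\bar\theta\geq c_*\}$, replace $\theta_n$ by $\bar\theta$ inside $\cS_n$ and $\kappa_n$. Then \eqref{eq:amom} is a Carath\'eodory system of ordinary differential equations, locally Lipschitz in the unknown. Testing with the solution shows that it has a unique global solution, bounded in $W^{1,\infty}(0,T;V_n)$ independently of $\bar\theta$.

Equation \eqref{eq:aheat} is now linear and uniformly parabolic, with bounded coefficients and a bounded non-negative source. It has a unique solution $\theta$, bounded in the stated space independently of $\bar\theta$. Testing with $\min\{\theta-c_*,0\}$ gives $\theta\in\mathcal K$. By the Aubin--Lions lemma, the map $\bar\theta\mapsto\theta$ has relatively compact range in $L^2(Q)$.

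If $\bar\theta_j\to\bar\theta$ in $\mathcal K$, then along a subsequence $\bar\theta_j$ converges a.e., the velocities converge in $C([0,T];V_n)$, and the temperatures converge weakly in the stated space. By dominated convergence the limits solve the two problems for $\bar\theta$. Uniqueness thus implies that the map is continuous, and Schauder's theorem gives a fixed point.\qed
\end{pf}

Put $\BD_n=\BD\bu_n-\BS_n/n$. Then
\begin{equation}\label{eq:mn}
(\BD_n,\BS_n)\in\cA(\theta_n),\qquad m_n=\Pi_{\theta_n}(\BD_n,\BS_n)+|\BS_n|^2/n .
\end{equation}
We test \eqref{eq:amom} with $\bu_n$, and \eqref{eq:aheat} with $z_n=h_k(\theta_n-\Theta)$, where $k>0$ and $\Theta\in\cW$. Since $\int_\Omega\bu_n\cdot\nabla H_k(\theta_n-\Theta)=0$, this gives
\begin{gather}
\Big[\int_\Omega\tfrac12|\bu_n|^2\Big]_0^\tau+\int_{Q_\tau}m_n=\int_{Q_\tau}\BF_n:\BD\bu_n,\label{eq:akin}\\
\begin{split}
\Big[\int_\Omega H_k(\theta_n-\Theta)\Big]_0^\tau&+\int_{Q_\tau}\kappa_n(\theta_n)\nabla\theta_n\cdot\nabla z_n\\
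&+\int_{Q_\tau}z_n(\partial_t\Theta+\bu_n\cdot\nabla\Theta-m_n)=0.
\end{split}\label{eq:atrunc}
\end{gather}

\begin{lem}\label{lem:conv}
There is a quadruple $(\bu,\theta,\BS,\df)$, with $\theta\geq c_*$, such that along a subsequence
\begin{alignat*}{2}
\bu_n&\overset{*}{\rightharpoonup}\bu&\quad&\text{in }L^\infty(0,T;L^2_{\diver}),\\
(\BD_n,\BS_n)&\rightharpoonup(\BD\bu,\BS)&&\text{in }L^r(Q;\MM)\times L^{r'}(Q;\MM),\\
\tfrac12\|\bu_n-\bu\|_{L^2(\Omega)}^2&\overset{*}{\rightharpoonup}\df&&\text{in }L^\infty(0,T),\\
h_k(\theta_n)&\rightharpoonup h_k(\theta)&&\text{in }L^2(0,T;W^{1,2}(\Omega))\text{ for every }k>0,\\
\theta_n&\to\theta&&\text{a.e. in }Q.
\end{alignat*}
Moreover, $\bu\in L^r(0,T;W^{1,r}_{0,\diver})$, $\theta\in L^\infty(0,T;L^1(\Omega))$, the sequence $m_n$ is bounded in $L^1(Q)$, and $\int_{Q_\tau}\BF_n:\BD\bu_n\to\int_{Q_\tau}\BF:\BD\bu$ for every $\tau$.
\end{lem}

\begin{pf}
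By Young's inequality,
\[
\BF_n:\BD\bu_n\le\tfrac{c_0}{2}|\BD_n|^r+C|\BF|^{r'}+\tfrac1{2n}|\BS_n|^2+\tfrac12n^{-1/2}.
\]
Hence \eqref{eq:akin}, \eqref{eq:mn} and coercivity bound $\bu_n$ in $L^\infty(0,T;L^2)$, $\BD_n$ in $L^r$, $\BS_n$ in $L^{r'}$ and $m_n$ in $L^1$. They also give $\|\BD\bu_n-\BD_n\|_{L^2(Q)}\le Cn^{-1/2}$. The first three convergences follow. So does the convergence of the force term, since $|\BF_n|\le n^{1/4}$ and $\BF_n\to\BF$ in $L^{r'}$. The extension of $\bu$ by zero has its symmetric gradient in $L^r((0,T)\times\R^d)$. Korn's inequality in $\R^d$ then gives $\bu\in L^r(0,T;W^{1,r}_{0,\diver})$.

Take $\Theta=\theta_b$ in \eqref{eq:atrunc}. As $\kappa(\theta_n)\le C_k$ where $\nabla z_n\ne0$, we have
\[
\kappa_n(\theta_n)\nabla\theta_n\cdot\nabla z_n\geq\tfrac{\kappa_0}2|\nabla z_n|^2-C_k .
\]
Thus $\theta_n$ is bounded in $L^\infty(0,T;L^1)$, and each $h_k(\theta_n)$ is bounded in $L^2(0,T;W^{1,2})$.

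Let $\beta\in C^2(\R)$ be non-decreasing, with $\beta(s)=s$ on $[0,k]$ and $\beta'$ compactly supported. In the sense of distributions,
\begin{multline*}
\partial_t\beta(\theta_n)=\diver\big(\beta'(\theta_n)\kappa_n(\theta_n)\nabla\theta_n-\beta(\theta_n)\bu_n\big)\\
+\beta'(\theta_n)m_n-\beta''(\theta_n)\kappa_n(\theta_n)|\nabla\theta_n|^2 .
\end{multline*}
The right-hand side is bounded in $L^1(0,T;W^{-l,2}(\Omega))$ for $l>\frac d2+1$. By the Aubin--Lions--Simon lemma \cite[Cor.~4]{Simon}, $\beta(\theta_n)$ is relatively compact in $L^2(Q)$, and hence so is $h_k(\theta_n)=h_k(\beta(\theta_n))$. A diagonal argument gives $\theta_n\to\theta$ a.e., and Fatou's lemma gives $\theta\in L^\infty(0,T;L^1)$.\qed
\end{pf}

We shall use Ioffe's theorem \cite{Ioffe} in the following form. Let $g(t,x,y,\xi)\in[0,\infty]$ be Borel, lower semicontinuous in $(y,\xi)$ and convex in $\xi$. If $y_n\to y$ in measure and $\xi_n\rightharpoonup\xi$ in $L^1$, then $\int g(\cdot,y,\xi)\le\liminf\int g(\cdot,y_n,\xi_n)$.

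\begin{thm}\label{thm:exist}
Let Assumption~\ref{as:graph} hold, with any $r>1$. Let $\BF\in L^{r'}(Q;\MM)$, $\bu_0\in L^2_{\diver}$ and $\theta_0\in L^1(\Omega)$, with $\theta_0,\theta_b\geq c_*>0$. Then \eqref{eq:PDE} has a dissipative solution.
\end{thm}

\begin{pf}
We show that the quadruple of Lemma~\ref{lem:conv} is a dissipative solution. Fix $0\le\chi\in L^\infty(0,T)$.

Suppose first that $\bphi$ is continuous and piecewise affine in time, with values in some $V_j$. By \eqref{eq:amom}, $\mathcal M_\tau(\bu_n,\BS_n;\bphi)\to0$ uniformly in $\tau$. The terms that are linear in $(\bu_n,\BS_n)$ pass to the limit, and therefore
\[
\int_0^T\chi\,\mathcal M_\tau(\bu,\BS;\bphi)\,\mathrm d\tau=\lim_{n\to\infty}\int_0^T\chi\int_{Q_\tau}(\bu_n-\bu)\otimes(\bu_n-\bu):\BD\bphi\;\mathrm d\tau .
\]
It follows that
\begin{equation}\label{eq:momchi}
\Big|\int_0^T\chi\,\mathcal M_\tau(\bu,\BS;\bphi)\,\mathrm d\tau\Big|\le2\|\nabla\bphi\|_{L^\infty(Q)}\int_0^T\chi(\tau)\int_0^\tau\df\;\mathrm d\tau .
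\end{equation}
Now let $\bphi\in\cV$ satisfy $\|\nabla\bphi\|_{L^\infty(Q)}=1$. At each node of the grid of step $T/j$, choose a field $\bw_i$ within uniform distance $1/j$ of $\bphi$, and interpolate affinely in time. The resulting fields $\bphi^j$ converge uniformly to $\bphi$, are bounded in $W^{1,\infty}(Q)^d$, and satisfy $\|\nabla\bphi^j\|_{L^\infty(Q)}\le1$. Their derivatives thus converge weakly-$*$, and \eqref{eq:momchi} holds for $\bphi$. As $\chi$ is arbitrary, we obtain \eqref{eq:mom}.

Next, add \eqref{eq:akin} to \eqref{eq:atrunc} with $k=\delta$, multiply by $\chi(\tau)$ and integrate in $\tau$. We have
\[
\tfrac12\|\bu_n\|_{L^2(\Omega)}^2\overset{*}{\rightharpoonup}\tfrac12\|\bu\|^2_{L^2(\Omega)}+\df\quad\text{in }L^\infty(0,T).
\]
Fatou's lemma applies to $H_\delta(\theta_n-\Theta)$. The functions $z_n$ converge to $z$ boundedly a.e.\ and weakly in $L^2(0,T;W^{1,2})$, so the terms containing $\partial_t\Theta$ and $\bu_n\cdot\nabla\Theta$ converge. The initial terms and the force term converge too. For $k'=\|\Theta\|_{L^\infty}+1$ and large $n$,
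\[
\kappa_n(\theta_n)\nabla\theta_n\cdot\nabla z_n=\kappa(h_{k'}(\theta_n))\big(|\nabla z_n|^2+\nabla\Theta\cdot\nabla z_n\big).
\]
The coefficient converges boundedly a.e., so the integral of this term is lower semicontinuous. Finally, \eqref{eq:mn}, Lemma~\ref{lem:G} and Ioffe's theorem give
\[
\int_{Q_\tau}(1-z)\Pi_\theta(\BD\bu,\BS)\le\liminf_{n\to\infty}\int_{Q_\tau}(1-z_n)m_n\le C.
\]
In particular, $\Pi_\theta(\BD\bu,\BS)\in L^1(Q)$. The last two integrals over $Q_\tau$ are bounded below uniformly in $n$ and $\tau$, so Fatou's lemma in $\tau$ yields \eqref{eq:en}. The boundary condition for $h_k(\theta)$ is preserved under weak convergence.\qed
\end{pf}

The next proposition shows that Definition~\ref{def:diss} contains \cite[Definition~1]{GP} when $\kappa$ is bounded. It applies to all solutions in that sense, however they were constructed.

\begin{prop}\label{prop:entropy}
Let $\Gamma=\emptyset$, let $r>\frac{2d}{d+2}$ and let $\kappa$ be bounded. Let $\bu_0\in L^2_{\diver}$ and $\theta_0,\log\theta_0\in L^1(\Omega)$. Suppose that $\bu$ and $\BS$ lie in the spaces of Definition~\ref{def:diss}, that $\theta>0$, that $(\BD\bu,\BS)\in\cA(\theta)$ a.e., and that
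\[
\eta:=\log\theta\in L^2(0,T;W^{1,2}(\Omega))\cap L^\infty(0,T;L^2(\Omega)).
\]
Put $m=\BS:\BD\bu$. Suppose further that, for all $\bphi\in C_0^\infty([0,T);C^\infty_{0,\diver})$, all $0\le\psi\in C_0^\infty([0,T);C^\infty(\overline\Omega))$ and a.e.\ $\tau$, we have $\mathcal M_\tau(\bu,\BS;\bphi)=0$ and
\begin{gather}
\begin{split}
\Big[\int_\Omega\eta\psi\Big]_0^\tau-\int_{Q_\tau}\big[\eta\,\partial_t\psi&+(\eta\bu-\kappa(\theta)\nabla\eta)\cdot\nabla\psi\big]\\
&\geq\int_{Q_\tau}\Big(\kappa(\theta)|\nabla\eta|^2+\frac m\theta\Big)\psi,
\end{split}\label{eq:entropy}\\
\Big[\int_\Omega\tfrac12|\bu|^2+\theta\Big]_0^\tau\le\int_{Q_\tau}\BF:\BD\bu .\label{eq:total}
\end{gather}
Then $(\bu,\theta,\BS,0)$ is a dissipative solution.
\end{prop}

\begin{pf}
We have $\Pi_\theta(\BD\bu,\BS)=m\in L^1(Q)$ and $m\ge0$. The required regularity of $\theta$ follows from \eqref{eq:total} and from $h_k(\theta)=\exp\min\{\eta,\log k\}$. Since $\bu\in L^{r(d+2)/d}(Q)^d$, the tensor $\bu\otimes\bu$ is integrable to a power greater than one. By density, $\mathcal M_\tau=0$ for test fields that are piecewise affine in time with values in $X$. The interpolation used in the previous proof extends this to $\cV$. In particular, $\bu(t)\rightharpoonup\bu_0$ in $L^2$ as $t\to0$. Here and below, times are taken outside a null set. It remains to prove \eqref{eq:en}.

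Set
\[
\bm J=\kappa(\theta)\nabla\eta,\qquad g=\kappa(\theta)|\nabla\eta|^2+m/\theta-\bu\cdot\nabla\eta .
\]
Then $\bm J\in L^2(Q)^d$. By \eqref{eq:entropy} with $\psi=1$ on $Q_\tau$, we have $g\in L^1(Q_\tau)$ for $\tau<T$. Inequality \eqref{eq:entropy} implies that
\begin{equation}\label{eq:mono}
\int_\Omega\big(\eta(t_2)-\eta(t_1)\big)\psi\geq\int_{t_1}^{t_2}\!\!\int_\Omega(g\psi-\bm J\cdot\nabla\psi)
\end{equation}
for all Lebesgue points $t_1<t_2$ of $\eta\colon(0,T)\to L^2(\Omega)$, and also for $t_1=0$ with $\eta(0)=\log\theta_0$. This holds for smooth $\psi=\psi(x)\geq0$. By approximation with uniformly bounded functions, it holds for all $0\le\psi\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$.

We claim that $\theta(t)\to\theta_0$ in measure as $t\to0$. From \eqref{eq:total} and the weak convergence of $\bu(t)$, we get $\limsup\int_\Omega\theta(t)\le\int_\Omega\theta_0$. From \eqref{eq:mono} and the $L^2$ bound on $\eta(t)$, we get $\liminf\int_\Omega\eta(t)\psi\geq\int_\Omega\psi\log\theta_0$ for all $0\le\psi\in L^\infty(\Omega)$. Take $\psi=\psi_N=\min\{\theta_0,N\}$ and put $\Lambda(y)=y-1-\log y\geq0$. Then
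\[
\limsup_{t\to0}\int_\Omega\psi_N\,\Lambda\big(\theta(t)/\psi_N\big)\le\int_\Omega(\theta_0-N)_+ .
\]
Restricting the left-hand side to a set $\{\theta_0\le N_0\}$ and letting $N\to\infty$ proves the claim.

Now fix $\Theta$, $\delta$ and $N\geq\|\Theta\|_{L^\infty}+1$, and define
\[
B(t,x,\sigma)=e^\sigma-H_\delta(e^\sigma-\Theta(t,x))-(1-\delta)\int_0^{e^\sigma}(1-N/y)_+\,\mathrm dy .
\]
This function is bounded below. Its derivative
\[
b=\partial_\sigma B=\big(1-h_\delta(e^\sigma-\Theta)\big)\min\{e^\sigma,N\}
\]
is non-negative, bounded and Lipschitz. Let $\eta_\varepsilon(t)=\frac1\varepsilon\int_t^{t+\varepsilon}\eta$. Apply \eqref{eq:mono} on $(t,t+\varepsilon)$ with $\psi=b(t,\cdot,\eta_\varepsilon(t))$, divide by $\varepsilon$, and integrate over $t\in(t_0,\tau)$. The chain rule applies on the left, because $\eta_\varepsilon\in W^{1,2}(t_0,\tau;L^2(\Omega))$. As $\varepsilon\to0$, the time averages of $g$ and $\bm J$ converge in $L^1$ and $L^2$, respectively. The functions $b(\cdot,\eta_\varepsilon)$ converge boundedly in measure and weakly in $L^2(t_0,\tau;W^{1,2})$. Hence
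\begin{equation}\label{eq:renorm}
\Big[\int_\Omega B(\cdot,\eta)\Big]_{t_0}^\tau\geq\int_{t_0}^\tau\!\!\int_\Omega\big(z\,\partial_t\Theta+gb-\bm J\cdot\nabla b\big),
\end{equation}
where now $b=b(\cdot,\eta)=(1-z)\min\{\theta,N\}$. By the claim and Fatou's lemma, \eqref{eq:renorm} also holds with $t_0=0$.

Since $\nabla z=0$ where $\theta>N$, we have
\begin{align*}
\kappa(\theta)|\nabla\eta|^2b-\bm J\cdot\nabla b&=\kappa(\theta)\nabla\theta\cdot\nabla z+(1-\delta)N\kappa(\theta)|\nabla\eta|^2\bm 1_{\{\theta>N\}}\\
&\geq\kappa(\theta)\nabla\theta\cdot\nabla z .
\end{align*}
Since $\nabla[B(\cdot,\eta)]=b\nabla\eta+z\nabla\Theta$, we also have $-\int_\Omega b\,\bu\cdot\nabla\eta=\int_\Omega z\,\bu\cdot\nabla\Theta$. We insert these relations in \eqref{eq:renorm} and let $N\to\infty$. Monotone convergence gives
\[
\Big[\int_\Omega\theta-H_\delta(\theta-\Theta)\Big]_0^\tau\geq\int_{Q_\tau}\big[(1-z)m+\kappa(\theta)\nabla\theta\cdot\nabla z+z(\partial_t\Theta+\bu\cdot\nabla\Theta)\big].
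\]
Subtracting this from \eqref{eq:total} yields \eqref{eq:en}.\qed
\end{pf}

\begin{rmk}
Theorem~\ref{thm:exist} does not assert that $(\BD\bu,\BS)\in\cA(\theta)$ pointwise. As in \cite{AF}, the constitutive relation is encoded in the energy inequality, and it is recovered for regular solutions. Indeed, suppose that $\bu\in\cV$, $\theta\in\cW$, $\inf\theta>0$, $\theta(0)=\theta_0$ and $\BS$ is bounded. The choices $\bphi=\bu$ and $\Theta=\theta$ give
\[
\df(\tau)+\int_{Q_\tau}\big[\Pi_\theta(\BD\bu,\BS)-\BS:\BD\bu\big]\le C\int_0^\tau\df .
\]
Hence $\df=0$ and $(\BD\bu,\BS)\in\cA(\theta)$. The choice $\Theta=\theta\pm\varepsilon\psi$ with $\varepsilon\to0$ then gives \eqref{eq:sheat}, so the solution is strong.
\end{rmk}

\section{Weak-strong uniqueness}\label{sec:WSU}

Let $(\tu,\tht,\tS)$ be a strong solution and write $\tD=\BD\tu$. By Lemma~\ref{lem:G}, $G_{\tht}(\tD,\tS)=0$. We require that $G$ stay quadratically small when the temperature is shifted and $\tD$ is moved along its ray, allowing a linear correction of the stress.

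\begin{ass}\label{as:gap}
The function $\kappa$ is locally Lipschitz on $(0,\infty)$. Moreover, there are constants $L>0$ and $\delta\in(0,\frac12]$, with $\delta<\inf\tht$, and a field $\BM\in L^\infty(Q;\MM)$ with $\diver\BM\in L^\infty(Q)^d$, such that a.e.\ in $Q$
\begin{equation}\label{eq:gap}
G_{\tht+z}\Big(\frac{\tD}{1-z},\frac{\tS+z\BM}{1-z}\Big)\le Lz^2\qquad\text{for all }z\in[-\delta,\delta].
\end{equation}
\end{ass}

\begin{thm}\label{thm:wsu}
Let Assumption~\ref{as:graph} hold, with any $r>1$, and let $(\tu,\tht,\tS)$ be a strong solution satisfying Assumption~\ref{as:gap}. Let $(\bu,\theta,\BS,\df)$ be a dissipative solution with the same $\BF$ and $\theta_b$, and with initial data $\bu_0\in L^2_{\diver}$ and $\theta_0\in L^1(\Omega)$. Define the relative energy
\[
\cE(t)=\int_\Omega\Big[\tfrac12|\bu-\tu|^2+H_\delta(\theta-\tht)\Big](t),
\]
where $\cE(0)$ is computed from $\bu_0$ and $\theta_0$. Then
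\begin{equation}\label{eq:stab}
\cE(\tau)+\df(\tau)\le e^{C\tau}\,\cE(0)\qquad\text{for a.e. }\tau\in(0,T).
\end{equation}
The constant $C$ does not depend on the dissipative solution or on its initial data. In particular, if $\bu_0=\tu(0)$ and $\theta_0=\tht(0)$, then
\[
\bu=\tu,\qquad\theta=\tht,\qquad\df=0,\qquad(\tD,\BS)\in\cA(\tht)\qquad\text{a.e.}
\]
For an explicit constitutive relation, it follows that $\BS=\tS$.
\end{thm}

\begin{pf}
Put $\bv=\bu-\tu$, $z=h_\delta(\theta-\tht)$ and $\Pi=\Pi_\theta(\BD\bu,\BS)$. We shall use that
\begin{equation}\label{eq:zH}
z^2\le2H_\delta(\theta-\tht).
\end{equation}
Combine \eqref{eq:en} for $\Theta=\tht$, \eqref{eq:mom} for $\bphi=\tu$, and the identity $[\int_\Omega\frac12|\tu|^2]_0^\tau=\int_{Q_\tau}\tu\cdot\partial_t\tu$. This gives
\begin{multline*}
\cE(\tau)+\df(\tau)+\int_{Q_\tau}\big[(1-z)\Pi-\BS:\tD+\kappa(\theta)\nabla\theta\cdot\nabla z+z(\partial_t\tht+\bu\cdot\nabla\tht)\big]\\
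\le\cE(0)+\int_{Q_\tau}\big[\BF:\BD\bv-\bv\cdot\partial_t\tu-\bu\otimes\bu:\tD\big]+C\int_0^\tau\df .
\end{multline*}
By \eqref{eq:smom} with $\bw=\bv$, and because $\int_\Omega\bu\cdot\nabla|\tu|^2=0$, the integral over $Q_\tau$ on the right equals $\int_{Q_\tau}[\tS:\BD\bv-\bv\otimes\bv:\tD]$. By \eqref{eq:sheat} with $\psi=z$,
\[
\int_\Omega z(\partial_t\tht+\bu\cdot\nabla\tht)=\int_\Omega\big[z\,\bv\cdot\nabla\tht+z\,\tS:\tD-\kappa(\tht)\nabla\tht\cdot\nabla z\big].
\]
We arrive at the relative energy inequality
\begin{equation}\label{eq:rel}
\cE(\tau)+\df(\tau)+\int_{Q_\tau}(\mathcal R+\mathcal Q)\le\cE(0)-\int_{Q_\tau}\big[\bv\otimes\bv:\tD+z\,\bv\cdot\nabla\tht\big]+C\int_0^\tau\df,
\end{equation}
where
\begin{align*}
\mathcal R&=(1-z)\Pi-\BS:\tD-\tS:\BD\bu+(1+z)\tS:\tD,\\
\mathcal Q&=\big(\kappa(\theta)\nabla\theta-\kappa(\tht)\nabla\tht\big)\cdot\nabla z .
\end{align*}

The term $\mathcal Q$ vanishes a.e.\ outside $\{|\theta-\tht|<\delta\}$. On that set $z=\theta-\tht$, and $\theta$ lies in a fixed compact subset of $(0,\infty)$. Hence
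\begin{equation}\label{eq:Q}
\mathcal Q=\kappa(\theta)|\nabla z|^2+\big(\kappa(\theta)-\kappa(\tht)\big)\nabla\tht\cdot\nabla z\geq\kappa_0|\nabla z|^2-C|z||\nabla z| .
\end{equation}

To estimate $\mathcal R$, we make the pointwise choice
\[
\hD=\frac{\tD}{1-z},\qquad\hS=\frac{\tS+z\BM}{1-z}
\]
in \eqref{eq:Pi}. Multiplying by $1-z>0$, we find
\[
(1-z)\Pi\geq\BS:\tD+(\tS+z\BM):\BD\bu-\frac{(\tS+z\BM):\tD}{1-z}-(1-z)G_\theta(\hD,\hS).
\]
Since $1+z-\frac1{1-z}=-\frac{z^2}{1-z}$ and $\frac z{1-z}=z+\frac{z^2}{1-z}$, this is equivalent to
\begin{equation}\label{eq:key}
\mathcal R\geq z\BM:\BD\bv-\frac{z^2}{1-z}(\tS+\BM):\tD-(1-z)G_\theta(\hD,\hS).
\end{equation}
Where $|\theta-\tht|\le\delta$, we have $\theta=\tht+z$, so $G_\theta(\hD,\hS)\le Lz^2$ by \eqref{eq:gap}. Elsewhere $z^2=\delta^2$. As $\hD$ and $\hS$ are bounded, Lemma~\ref{lem:G}(ii) gives $G_\theta(\hD,\hS)\le C_R=C_R\delta^{-2}z^2$ there. Thus
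\[
\mathcal R\geq z\BM:\BD\bv-Cz^2\qquad\text{a.e. in }Q.
\]

For a.e.\ $t$, the field $z\BM$ is bounded and its divergence $\BM\nabla z+z\diver\BM$ is in $L^2(\Omega)^d$. The field $\bv$ is a limit of $C_0^\infty(\Omega)^d$ fields simultaneously in $W^{1,r}$ and in $L^2$, as one sees by first truncating its components. We may therefore integrate by parts, and obtain
\begin{equation}\label{eq:R}
\begin{split}
\int_\Omega\mathcal R&\geq-\int_\Omega\bv\cdot(\BM\nabla z+z\diver\BM)-C\int_\Omega z^2\\
&\geq-C\int_\Omega\big(|\bv||\nabla z|+|\bv|^2+z^2\big).
\end{split}
\end{equation}
Insert \eqref{eq:Q} and \eqref{eq:R} in \eqref{eq:rel}. Young's inequality and \eqref{eq:zH} give
\[
\cE(\tau)+\df(\tau)+\frac{\kappa_0}2\int_{Q_\tau}|\nabla z|^2\le\cE(0)+C\int_0^\tau(\cE+\df),
\]
and Gronwall's lemma yields \eqref{eq:stab}.

If $\cE(0)=0$, then $\bv$, $z$ and $\df$ vanish. Inequality \eqref{eq:rel} reduces to $\int_{Q_\tau}[\Pi_{\tht}(\tD,\BS)-\BS:\tD]\le0$, and Lemma~\ref{lem:G}(iii) gives $(\tD,\BS)\in\cA(\tht)$.\qed
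\end{pf}

We now verify Assumption~\ref{as:gap} for concrete models. The Herschel--Bulkley relation with consistency $K>0$ and yield stress $Y\geq0$ is
\begin{equation}\label{eq:HB}
\BS=K(s)|\BD|^{r-2}\BD+Y(s)\BN,\qquad\BN\in\MM,\quad|\BN|\le1,\quad\BN:\BD=|\BD| .
\end{equation}
It satisfies Assumption~\ref{as:graph} if $K$ and $Y$ are continuous and $K$, $1/K$ and $Y$ are bounded. The case $Y\equiv0$ is the power law, and the case $r=2$ is the Bingham fluid.

\begin{cor}\label{cor:models}
Let Assumption~\ref{as:graph} hold, let $\kappa$ be locally Lipschitz on $(0,\infty)$, and let $(\tu,\tht,\tS)$ be a strong solution. Then Assumption~\ref{as:gap}, and hence the conclusion of Theorem~\ref{thm:wsu}, holds in each of the following cases.
\begin{enumerate}[label=(\alph*),leftmargin=0.9cm]
\item The relation is $\BS=\cS(\BD,s)$ with $\cS\in C^{1,1}_{\mathrm{loc}}(\MM\times(0,\infty))$, and $\nabla^2\tu$ is bounded.
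\item The relation is $\BS=\cS(\BD,s)$, where on every compact subset of $\MM\times(0,\infty)$ the map $\cS$ is Lipschitz and satisfies, for some $c>0$,
\[
(\cS(\BD_1,s)-\cS(\BD_2,s)):(\BD_1-\BD_2)\geq c|\BD_1-\BD_2|^2 .
\]
\item The relation is \eqref{eq:HB} with $K$ and $Y$ locally Lipschitz, and either $1<r\le2$, or $r>2$ and $Y\equiv0$.
\item The relation is \eqref{eq:HB} with $r>2$, $K$ locally Lipschitz and $0<Y\in C^{1,1}_{\mathrm{loc}}(0,\infty)$, and $\nabla\tS$ is bounded.
\item The relation is obtained from one in (b) or (c) by exchanging $\BD$ and $\BS$.
\end{enumerate}
\end{cor}

\begin{pf}
Fix $\delta=\frac12\min\{1,\inf\tht\}$. For $|z|\le\delta$, put $s=\tht+z$ and define $\hD$ and $\hS$ as in the proof of Theorem~\ref{thm:wsu}. Let $R$ be a bound for $|\hD|+|\hS|$ and let $R'$ be given by Lemma~\ref{lem:G}. Suppose that $(\hD,\BS_z)\in\cA(s)$, and that $\omega\geq0$ satisfies
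\[
(\BS-\BS_z):(\BD-\hD)\geq\omega|\BD-\hD|^2\qquad\text{for all }(\BD,\BS)\in\cA(s)\text{ with }|\BD|\le R'.
\]
The value $\omega=0$ is always allowed. If $|\hS-\BS_z|\le a+b\sqrt\omega$ with $a,b\geq0$, then
\begin{equation}\label{eq:ab}
G_s(\hD,\hS)\le\sup_{0\le\rho\le2R'}\big[(a+b\sqrt\omega)\rho-\omega\rho^2\big]\le2R'a+\tfrac14b^2 .
\end{equation}
It therefore suffices to find $\BS_z$, $\omega$ and $\BM$ such that
\begin{equation}\label{eq:crit}
|(1-z)\BS_z-\tS-z\BM|\le C\big(z^2+|z|\sqrt\omega\big).
\end{equation}

In case (a), take $\BS_z=\cS(\hD,s)$ and $\omega=0$. The map $z\mapsto(1-z)\BS_z$ is uniformly of class $C^{1,1}$. So \eqref{eq:crit} holds when $\BM$ is its derivative at $z=0$, namely
\[
\BM=\partial_{\BD}\cS(\tD,\tht)[\tD]+\partial_s\cS(\tD,\tht)-\cS(\tD,\tht).
\]
This is a locally Lipschitz function of $(\tD,\tht)$, so $\nabla\BM$ is bounded.

In case (b), take the same $\BS_z$ and $\BM=0$. The left-hand side of \eqref{eq:crit} is at most $C|z|$, and $\omega$ can be taken to be a positive constant.

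In cases (c) and (d), write $\tS=K(\tht)|\tD|^{r-2}\tD+Y(\tht)\tilde\BN$ as in \eqref{eq:HB}, and take $\BS_z=K(s)|\hD|^{r-2}\hD+Y(s)\tilde\BN$. This is admissible because $\hD$ is a positive multiple of $\tD$. Then
\begin{equation}\label{eq:HBdiff}
\Big|(1-z)\BS_z-\tS-\big[(1-z)Y(\tht+z)-Y(\tht)\big]\tilde\BN\Big|\le C|z||\tD|^{r-1}.
\end{equation}
The yield term is monotone, and
\[
(|\BD|^{r-2}\BD-|\hD|^{r-2}\hD):(\BD-\hD)\geq c(|\BD|+|\hD|)^{r-2}|\BD-\hD|^2 .
\]
If $r\le2$, we can thus take for $\omega$ a positive constant, and \eqref{eq:crit} holds with $\BM=0$. If $r>2$, we can take $\omega=c|\tD|^{r-2}$, and the right-hand side of \eqref{eq:HBdiff} is at most $C|z|\sqrt\omega$. This proves (c). In case (d), \eqref{eq:crit} holds with
\[
\BM=\big(Y'(\tht)-Y(\tht)\big)\tilde\BN,\qquad\tilde\BN=\frac{\tS}{\max\{|\tS|,Y(\tht)\}},
\]
and $\nabla\BM$ is bounded.

In (b) and (c) we had $\BM=0$, and we used only that $(\tD,\tS)$ is a bounded point of $\cA(\tht)$. When $\BM=0$, condition \eqref{eq:gap} is unchanged if the roles of $\BD$ and $\BS$ are exchanged. This proves (e).\qed
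\end{pf}

Case (b) contains every relation satisfying \eqref{eq:GP} that is locally Lipschitz in the temperature. It also contains the Carreau relation $\BS=K(s)(1+|\BD|^2)^{\frac{r-2}2}\BD$, with $K$ as in (c), for every $r>1$. Case (a) needs neither strict monotonicity nor a potential, so the flow curve may have flat parts. Case (e) contains the inverse of the Bingham relation, a fluid that is inviscid below a temperature-dependent shear rate; see \cite{BMRaj} for such models.

\begin{rmk}
When $\theta$ is bounded away from zero, $H_\delta(\theta-\tht)$ is comparable to $\theta-\tht-\tht\log(\theta/\tht)$. Up to a multiplicative constant, \eqref{eq:stab} then gives the stability estimate of \cite{GP}. Theorem~\ref{thm:wsu} itself needs no lower bound on $\theta$ and no growth condition on $\kappa$. Its proof, and that of Corollary~\ref{cor:models}, apply unchanged on the flat torus.
\end{rmk}

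\section{Monotonicity alone does not give uniqueness}\label{sec:counter}

We give two examples, both with $\kappa=1$ and $r=2$. In the first, the graph is isotropic and independent of the temperature. The velocity is then unique, but the heat that it produces is not.

\begin{prop}\label{prop:annulus}
Let $\Omega=\{x\in\R^2:1<|x|<e^2\}$ and $\Gamma=\emptyset$. Let $\cA$ be the subdifferential on $\MM$ of the strongly convex function $\frac12|\BD|^2+(|\BD|-1)_+$. Then Assumption~\ref{as:graph} holds, and there are data $(\bu_0,\theta_0,\BF)$ for which \eqref{eq:PDE} has a continuum of strong solutions with distinct temperatures.
\end{prop}

\begin{pf}
On $\cA$ we have $\BS:\BD\geq|\BD|^2$ and $|\BS|\le|\BD|+1$, so Assumption~\ref{as:graph} holds. If $|\BD|=1$, then $(\BD,\mu\BD)\in\cA$ for every $\mu\in[1,2]$. In polar coordinates $(\rho,\phi)$, put
\begin{gather*}
\BE=\tfrac1{\sqrt2}(\be_\rho\otimes\be_\phi+\be_\phi\otimes\be_\rho),\qquad\sigma=\operatorname{sign}(e-\rho),\\
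\bu=\sqrt2\,\rho\,\big(1-|\log\rho-1|\big)\be_\phi .
\end{gather*}
The field $\bu$ is Lipschitz, solenoidal and zero on $\partial\Omega$. Moreover, $\BD\bu=\sigma\BE$, $|\BE|=1$, and $\bu\cdot\nabla\bu$ is a gradient. Take $\bu_0=\bu$, $\theta_0=1$ and $\BF=\frac32\sigma\BE$. For $|c|\le\frac12$, set
\[
\BS^c=\BF+c\rho^{-2}\BE=\big(\tfrac32+c\sigma\rho^{-2}\big)\BD\bu .
\]
Then $(\BD\bu,\BS^c)\in\cA$, and \eqref{eq:smom} holds because $\diver(\rho^{-2}\BE)=0$.

Let $\lambda\not\equiv0$ be the radial solution of $\partial_t\lambda-\Delta\lambda=\sigma\rho^{-2}$ with homogeneous Neumann and initial data. The source does not depend on time, so the maximum principle gives $|\partial_t\lambda|\le1$. Thus $\Delta\lambda$ is bounded and, by radial symmetry, so is $\nabla\lambda$. The Lipschitz function $\theta^c=1+\frac32t+c\lambda\geq1$ satisfies \eqref{eq:sheat}, because $\bu\cdot\nabla\theta^c=0$ and $\BS^c:\BD\bu=\frac32+c\sigma\rho^{-2}$. Hence each $(\bu,\theta^c,\BS^c)$ is a strong solution.\qed
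\end{pf}

In the second example the relation is explicit and continuous, and satisfies the hypotheses of the existence theorem of \cite{GP}. It shows that the exponent in \eqref{eq:gap} is optimal.

\begin{prop}\label{prop:torus}
Let $\alpha\in(0,1)$ and $\Omega=(\R/2\pi\mathbb Z)^3$. There is a strongly monotone relation $\cS(\BD,s)=\nu(|\BD|^2,s)\BD$, with $\nu\in C^{0,\alpha}$ and $1\le\nu\le2$, for which \eqref{eq:PDE} has two distinct real-analytic solutions with the same data on some time interval $[0,T]$. Both satisfy \eqref{eq:gap} with $\BM=0$ and with $L|z|^{2\alpha}$ in place of $Lz^2$.
\end{prop}

\begin{pf}
Let $\bw=\sqrt2(\cos x_3,\sin x_3,0)$. Then $|\BD\bw|=1$, $\diver\BD\bw=-\frac12\bw$ and $\bw\cdot\nabla\bw=0$. Take $\BF=-e^{-t}\BD\bw$, $\bu_0=\bw$ and $\theta_0=1$. For $\bu=a(t)\bw$ and $\theta=\theta(t)$, the system reduces to
\begin{equation}\label{eq:ode}
\dot a=-\tfrac12\nu a-\tfrac12e^{-t},\qquad\dot\theta=\nu a^2,\qquad a(0)=\theta(0)=1 .
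\end{equation}
We shall take $\nu=1+\zeta(y)$, where $y=\theta+\frac12|\BD|^2-\frac32$ and $\zeta(0)=0$. Along a solution of \eqref{eq:ode},
\[
y(0)=0,\qquad\dot y=\tfrac12a(\nu a-e^{-t}).
\]
One solution is $a=e^{-t}$, $\theta=\frac32-\frac12e^{-2t}$, for which $y\equiv0$.

To obtain another, choose an integer $l$ with $\frac l{l+1}\geq\alpha$, and solve \eqref{eq:ode} with $\nu$ replaced by $1+t^l$. This solution is analytic and satisfies $a=e^{-t}+O(t^{l+1})$. Therefore $\dot y=\frac12t^l(1+O(t))$, and $y$ is strictly increasing on some interval $[0,T]$ with $T\le1$. Define $\zeta$ on $[0,y(T)]$ by $\zeta(y(t))=t^l$, and extend it continuously by constants. Then $\zeta$ is non-decreasing, with values in $[0,1]$. On $(0,y(T))$ we have $\zeta'(y)\le C/t\le Cy^{-1/(l+1)}$, so $\zeta\in C^{0,\alpha}(\R)$. Both pairs $(a,\theta)$ solve \eqref{eq:ode} with $\nu=1+\zeta(y)$.

The map $\BD\mapsto\zeta(s+\frac12|\BD|^2-\frac32)\BD$ is monotone, because it is radial with a non-decreasing profile. So $\cS$ is strongly monotone with constant $1$. Finally, \eqref{eq:ab} with $\omega=1$, $a=0$ and $b=C|z|^\alpha$ gives the stated bound on $G$.\qed
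\end{pf}

\begin{rmk}
These examples show that Assumption~\ref{as:gap} cannot be omitted and that its exponent cannot be lowered. They do not show that it is necessary for each individual relation. In particular, we do not know whether weak-strong uniqueness holds for every continuous explicit monotone relation that is Lipschitz in the temperature but rough in $\BD$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{BFM} M.~Bul\'i\v{c}ek, E.~Feireisl, J.~M\'alek, A Navier--Stokes--Fourier system for incompressible fluids with temperature dependent material coefficients, Nonlinear Anal. Real World Appl. 10 (2009) 992--1015.

\bibitem{BMR} M.~Bul\'i\v{c}ek, J.~M\'alek, K.R.~Rajagopal, Mathematical analysis of unsteady flows of fluids with pressure, shear-rate, and temperature dependent material moduli that slip at solid boundaries, SIAM J. Math. Anal. 41 (2009) 665--707.

\bibitem{MZ} E.~Maringov\'a, J.~\v{Z}abensk\'y, On a Navier--Stokes--Fourier-like system capturing transitions between viscous and inviscid fluid regimes and between no-slip and perfect-slip boundary conditions, Nonlinear Anal. Real World Appl. 41 (2018) 152--178.

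\bibitem{GP} P.A.~Gazca-Orozco, V.~Patel, Weak-strong uniqueness for heat conducting non-Newtonian incompressible fluids, arXiv:2109.10636.

\bibitem{FN} E.~Feireisl, A.~Novotn\'y, Weak-strong uniqueness property for the full Navier--Stokes--Fourier system, Arch. Ration. Mech. Anal. 204 (2012) 683--706.

\bibitem{AF} A.~Abbatiello, E.~Feireisl, On a class of generalized solutions to equations describing incompressible viscous fluids, Ann. Mat. Pura Appl. 199 (2020) 1183--1195.

\bibitem{ABK} A.~Abbatiello, M.~Bul\'i\v{c}ek, P.~Kaplick\'y, On the stability of solutions to non-Newtonian Navier--Stokes--Fourier-like systems in the supercritical case, arXiv:2601.16868.

\bibitem{Fitz} S.~Fitzpatrick, Representing monotone operators by convex functions, Proc. Centre Math. Anal. Austral. Nat. Univ. 20 (1988) 59--65.

\bibitem{Penot} J.-P.~Penot, The relevance of convex analysis for the study of monotonicity, Nonlinear Anal. 58 (2004) 855--871.

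\bibitem{Prignet} A.~Prignet, Existence and uniqueness of ``entropy'' solutions of parabolic problems with $L^1$ data, Nonlinear Anal. 28 (1997) 1943--1954.

\bibitem{Fischer} J.~Fischer, Weak-strong uniqueness of solutions to entropy-dissipating reaction-diffusion equations, Nonlinear Anal. 159 (2017) 181--207.

\bibitem{Hopf} K.~Hopf, Weak-strong uniqueness for energy-reaction-diffusion systems, arXiv:2102.02491.

\bibitem{CF} N.~Chaudhuri, E.~Feireisl, Navier--Stokes--Fourier system with Dirichlet boundary conditions, arXiv:2106.05315.

\bibitem{EHL} T.~Eiter, K.~Hopf, R.~Lasarzik, Weak-strong uniqueness and energy-variational solutions for a class of viscoelastoplastic fluid models, arXiv:2112.07480.

\bibitem{Galdi} G.P.~Galdi, An Introduction to the Mathematical Theory of the Navier--Stokes Equations, 2nd ed., Springer, 2011.

\bibitem{Brezis} H.~Brezis, Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert, North-Holland, 1973.

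\bibitem{Simon} J.~Simon, Compact sets in the space $L^p(0,T;B)$, Ann. Mat. Pura Appl. 146 (1987) 65--96.

\bibitem{Ioffe} A.D.~Ioffe, On lower semicontinuity of integral functionals. I, SIAM J. Control Optim. 15 (1977) 521--538.

\bibitem{BMRaj} J.~Blechta, J.~M\'alek, K.R.~Rajagopal, On the classification of incompressible fluids and a mathematical analysis of the equations that govern their motion, SIAM J. Math. Anal. 52 (2020) 1232--1289.

\end{thebibliography}

\end{document}
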